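\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\as}{\text{a.s.}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\pr}{p_{\mathrm{rec}}}
\newcommand{\pb}{p_{\mathrm{bal}}}
\title{Recurrence, Transience, and the Rate of Escape for Elephant Random Walks with Any Number of Memory Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
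\begin{document}
\maketitle

\begin{abstract}
We determine the phase diagram of Saha's elephant random walk with $m$ memory channels for every $m\ge2$ and every memory parameter $p\in(0,1)$. The case $m=2$ was settled by Maulik, Roy and Sadhukhan [arXiv:2509.10225] and Ngoc [arXiv:2609.06641]. The behavior depends on one exponent $\alpha=(2p-1)a_m$, where $a_m$ is the mean margin of an untied vote of the channels at equilibrium. The walk is recurrent if and only if $\alpha\le1/2$. It escapes at the scale $n^\alpha$ for $1/2<\alpha<1$, at the scale $n/\sqrt{\log n}$ for $\alpha=1$, and with a deterministic positive speed for $\alpha>1$. For $1/2<\alpha<1$ we also prove that the scaling limit has a density, and we identify the fluctuations around it. These two results answer questions that were open for $m=2$, where they reveal a further transition at $p=13/16$.
\end{abstract}

\tableofcontents

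\section{Introduction}

The elephant random walk (ERW) of Sch\"utz and Trimper~\cite{ST} moves on $\mathbb Z$ by recalling a uniformly chosen earlier step, which it repeats with probability $p$ and reverses with probability $1-p$. It is diffusive for $p<3/4$ and superdiffusive for $p>3/4$; see Baur and Bertoin~\cite{BB} and Bercu~\cite{Bercu}. It is recurrent exactly when $p\le3/4$; see Coletti and Papageorgiou~\cite{CP} and Qin~\cite{Qin}. In the superdiffusive regime the rescaled position has an almost sure limit. Gu\'erin, Laulin and Raschel~\cite{GLR} showed that this limit has a density, and Kubota and Takei~\cite{KT} showed that the fluctuations around it are Gaussian.

This theory rests on the linearity of the drift in the position. Linearity is lost when several recalled steps are combined by a vote, as in the models of Saha~\cite{Saha}, Franchini~\cite{Franchini}, and Podder and Roy~\cite{PR}. If the vote can be tied, the position alone is no longer a Markov chain either.

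\subsection{The model and previous results}

Fix an integer $m\ge2$ and $p\in(0,1)$, and put $\mu:=2p-1$. The first $n_0\ge1$ steps $X_1,\dots,X_{n_0}$ take values in $\{-1,1\}$ and may have any joint law. For $n\ge n_0$, set
\[
X_{n+1}:=\sgn\Bigl(\sum_{i=1}^m\sigma_{i,n+1}X_{U_{i,n+1}}\Bigr),\qquad \sgn(0):=0.
\]
Here $U_{i,n+1}$ is uniform on $\{1,\dots,n\}$, the sign $\sigma_{i,n+1}\in\{-1,1\}$ equals $1$ with probability $p$, and all these variables are independent of one another and of the initial steps. This is the walk with $m$ memory channels of~\cite{Saha}. We write
\[
S_n:=\sum_{j=1}^nX_j,\qquad A_n:=\sum_{j=1}^nX_j^2,\qquad \F_n:=\sigma(X_1,\dots,X_n).
\]
The walk is \emph{recurrent} if almost surely $S_n=0$ infinitely often, and \emph{transient} if almost surely this happens finitely often.

For $m=2$, Maulik, Roy and Sadhukhan~\cite{MRS2} proved recurrence for $p\le11/16$, ballistic motion for $p>7/8$, and limit theorems for $p\ne7/8$. Ngoc~\cite{Ngoc} proved transience for $11/16<p\le7/8$, showed that the superdiffusive limit is nonzero, and found the scale $n/\sqrt{\log n}$ at $p=7/8$. The questions left open in \cite[Section~6]{Ngoc} include the case $m\ge3$, the existence of a density for the limit, and the fluctuations around it. We answer these three.

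For odd $m$ there are no ties, and the walk is a two-color urn of Hill, Lane and Sudderth~\cite{HLS}. Parts of our results are then covered by one-dimensional theory. The law of large numbers follows from~\cite{HLS}. Recurrence below the threshold, convergence of the rescaled position, and an expansion with Gaussian remainder follow from Maulik, Roy and Sadhukhan~\cite{MRS1}; see also~\cite{PR}. For even $m\ge4$ the dynamics is two-dimensional, and we know of no earlier proof even of the law of large numbers.

To state the results, let $|u|\le r\le1$, and let $T_k$ be the sum of $k$ independent variables that equal $\pm1$ with probabilities $(r\pm u)/2$ and $0$ with probability $1-r$. Define
\[
F(u,r):=\E_{u,r}\sgn(T_m),\qquad G(u,r):=\Pp_{u,r}(T_m\ne0),\qquad g(r):=G(0,r).
\]
For odd $m$ let $r_m:=1$. For even $m$ let $r_m$ be the unique solution of $g(r)=r$ in $(0,1)$; see Lemma~\ref{lem:g}. Set
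\[
a_m:=\E_{0,r_m}\bigl(|T_m|\bigm|T_m\ne0\bigr)>1,\qquad \alpha:=\mu a_m,
\]
\[
\pr:=\frac12+\frac1{4a_m},\qquad \pb:=\frac12+\frac1{2a_m}.
\]
Thus $p=\pr$ corresponds to $\alpha=1/2$, and $p=\pb$ to $\alpha=1$. The first values are
\[
\begin{array}{c|cccc}
m&2&3&4&5\\\hline
r_m&2/3&1&0.7712\ldots&1\\
a_m&4/3&3/2&1.7946\ldots&15/8\\
\pr&11/16&2/3&0.6393\ldots&19/30\\
\pb&7/8&5/6&0.7786\ldots&23/30
\end{array}
\]

\begin{theorem}\label{thm:main}
For every $m\ge2$, the walk is recurrent if and only if $p\le\pr$. If $p>\pr$, then $|S_n|\to\infty$ almost surely.
\end{theorem}

In the transient regime $S_n$ therefore has an eventual sign, which we denote by $\Xi$. The next theorem shows that the symmetric state never coexists with a ballistic one, and that the proportions never oscillate.

\begin{theorem}\label{thm:lln}
For every $m\ge2$ and $p\in(0,1)$,
\[
\Bigl(\frac{|S_n|}n,\frac{A_n}n\Bigr)\longrightarrow(\bar x,\bar r)\quad\as
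\]
If $p\le\pb$, then $(\bar x,\bar r)=(0,r_m)$. If $p>\pb$, then $(\bar x,\bar r)$ is the unique solution of
\begin{equation}\label{eq:equil}
F(\mu x,r)=x,\qquad G(\mu x,r)=r,\qquad 0<x\le r\le1,
\end{equation}
where we impose $r=1$ if $m$ is odd.
\end{theorem}

Between the two thresholds we describe the position down to the scale $\sqrt n$.

\begin{theorem}\label{thm:super}
Let $\pr<p<\pb$, and put $\varsigma^2:=r_m/(2\alpha-1)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $S_n/n^\alpha$ converges almost surely to a finite random variable $L$. The law of $L$ is absolutely continuous; in particular $\Pp(L=0)=0$.
\item There is an odd polynomial $\Psi$ with $\Psi'(0)=1$, depending only on $m$ and $p$, such that
\[
\Bigl(L,\ \frac{S_n-n\Psi(Ln^{\alpha-1})}{\sqrt n}\Bigr)\xrightarrow{\ d\ }(L,\varsigma N),
\]
where $N$ is standard normal and independent of $L$.
\item If $\alpha<5/6$, then $(S_n-Ln^\alpha)/\sqrt n\xrightarrow{d}\varsigma N$. If $\alpha\ge5/6$, there is a constant $\kappa=\kappa(m,p)>0$ such that
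\[
\frac{S_n-Ln^\alpha}{\sqrt n}\xrightarrow{\ d\ }\kappa L^3+\varsigma N\quad(\alpha=\tfrac56),\qquad
\frac{S_n-Ln^\alpha}{n^{3\alpha-2}}\xrightarrow{\ \Pp\ }\kappa L^3\quad(\alpha>\tfrac56).
\]
\end{enumerate}
\end{theorem}

For $m=2$, the value $\alpha=5/6$ corresponds to $p=13/16$. It remains to describe the ballistic threshold itself.

\begin{theorem}\label{thm:critical}
Let $p=\pb$. There are constants $c_m>0$ and $d_m\in\R$, and a finite random variable $\Theta$, such that
\[
\frac{n^2}{S_n^2}-2c_m\log n-\frac{d_m}{c_m}\log\log n\longrightarrow\Theta\quad\as
\]
In particular, $\sqrt{\log n}\,S_n/n\to\Xi/\sqrt{2c_m}$ almost surely.
\end{theorem}

The constant $c_m$ is given by \eqref{eq:c}. For $m=2$ one has $c_2=27/128$ and $d_2=0$, in agreement with \cite[Theorem~1.4]{Ngoc}. The iterated logarithm does appear in general, for instance when $m=5$.

\subsection{Proof strategy}

The main difficulty is the global behavior of the pair $(S_n/n,A_n/n)$ for even $m$. Its drift is a polynomial vector field of degree up to $m$, whereas the arguments for $m=2$ use explicit quadratic formulas. We show that the relative growth rates $F/u$ and $G/r$ form a monotone vector field when viewed as functions of the \emph{squares} $u^2$ and $r^2$ (Lemma~\ref{lem:monotone}). Volterra's classical Lyapunov function for predator--prey systems (see~\cite{HS}), written in these coordinates, then works for every $m$ and every $p>1/2$.

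Transience comes from a supermartingale, which replaces the coupling with a classical ERW used in~\cite{Ngoc}. The critical coefficient $1/2$ for drifts proportional to $S_n/n$ goes back to Menshikov and Volkov~\cite{MV}; see Ngoc and Nguyen~\cite{NN} for recent work on such drifts. The version we need allows a random coefficient and imposes a lower bound on it only while $|S_n|/n$ is small. It therefore also keeps the walk away from the unstable symmetric state when $p>\pb$.

For the finer results we approximate the slow invariant curve of the drift by a polynomial, as in center manifold theory~\cite{Carr}. The ideas of expanding $\log|S_n|$ and $n^2/S_n^2$, and of subtracting a parabola from $A_n/n$, are taken from~\cite{Ngoc}. The form of the expansion in Theorem~\ref{thm:super}(ii) follows the one-dimensional result of~\cite{MRS1}. The density and the fluctuations both come from one estimate in total variation, proved by Lindeberg's replacement method with Gaussian smoothing, as in Bolthausen~\cite{Bolt}. Deducing absolute continuity from a Gaussian approximation of the last increments is in the spirit of Fournier and Printems~\cite{FP}.

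Apart from the Robbins--Siegmund theorem, recalled in Appendix~\ref{app:A}, we use two standard facts about martingales (see \cite[Chapter~2]{HH}). A martingale converges almost surely on the event where the sum of the conditional variances of its increments is finite. If the increments are uniformly bounded, then almost surely on the complementary event its upper and lower limits are $+\infty$ and $-\infty$.

\textbf{Organization.}
Section~\ref{sec:drift} studies the drift. Section~\ref{sec:lln} contains the escape criterion and the proof of Theorem~\ref{thm:lln}. Theorems~\ref{thm:main}, \ref{thm:critical} and~\ref{thm:super} are proved in Sections~\ref{sec:rec}, \ref{sec:critical} and~\ref{sec:density}, respectively. General lemmas are collected in two appendices. Constants in $O(\cdot)$ may be random unless stated otherwise.

\section{Stochastic approximation and monotonicity of the drift}\label{sec:drift}

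\subsection{Transition probabilities and stochastic approximation}

The functions $F$ and $G$ are polynomials, respectively odd and even in $u$. Put
\[
f(u,r):=\frac{F(u,r)}u,\qquad e(u,r):=\frac{G(u,r)}r\quad(r>0),
\]
so that $f$ is a polynomial in $(u^2,r)$. Let $x_n:=S_n/n$, $r_n:=A_n/n$ and $z_n:=(x_n,r_n)$. Throughout, $r_m$ denotes the constant defined above, and $r_n$ denotes the process. Given $\F_n$, the outputs of the $m$ channels are independent, and their sum has the law of $T_m$ under $\Pp_{\mu x_n,r_n}$. Hence
\[
\E(X_{n+1}\mid\F_n)=\alpha_nx_n,\qquad \E(X_{n+1}^2\mid\F_n)=G_n=e_nr_n,
\]
where $\alpha_n:=\mu f(\mu x_n,r_n)$, $G_n:=G(\mu x_n,r_n)$ and $e_n:=e(\mu x_n,r_n)$. It follows that
\begin{equation}\label{eq:SA}
z_{n+1}-z_n=\frac{H(z_n)+\Delta M_{n+1}}{n+1},\qquad
H(x,r):=\binom{x\,\bigl(\mu f(\mu x,r)-1\bigr)}{G(\mu x,r)-r},
\end{equation}
where $(\Delta M_{n+1})$ is a bounded sequence of martingale differences. For odd $m$ we have $r_n=G_n=e_n=1$ for all $n$, and only the line $r=1$ matters.

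For real sequences defined for all large $n$, write $\Delta u_n:=u_{n+1}-u_n$, and write $u_n\simeq u_n'$ if the series $\sum_n(u_n-u_n')$ converges.

\begin{lemma}\label{lem:chain}
The following statements hold almost surely.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\Delta\log r_n\simeq(e_n-1)/n$.
\item If $\sum_{n\ge n_1}S_n^{-2}<\infty$ for some $n_1$, then $\Delta\log|x_n|\simeq(\alpha_n-1)/n$.
\item For a polynomial $\varphi(x,r)$, we have $\Delta\varphi(z_n)\simeq(\nabla\varphi\cdot H)(z_n)/n$. On the event $\{\log|x_n|=o(\log n)\}$, the same holds for a polynomial divided by a power of $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $\Delta\log A_n=X_{n+1}^2/A_n+O(X_{n+1}^2/A_n^2)$. Since $A_n$ increases by one at each nonzero step, $\sum_nX_{n+1}^2/A_n^2\le\sum_kk^{-2}$. Taking expectations gives $\sum_nG_n/A_n^2<\infty$ almost surely, so the martingale $\sum_n(X_{n+1}^2-G_n)/A_n$ converges. Finally, $G_n/A_n=e_n/n$ and $\Delta\log n\simeq1/n$.

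(ii) On this event $|S_n|\to\infty$, and $\Delta\log|S_n|=X_{n+1}/S_n+O(S_n^{-2})$. The martingale $\sum_n\1_{\{S_n\ne0\}}(X_{n+1}-\alpha_nx_n)/S_n$ has summable conditional variances there, and $\alpha_nx_n/S_n=\alpha_n/n$.

(iii) In both cases the first two derivatives of $\varphi$ are at most $n^{o(1)}$ in absolute value on the segment $[z_n,z_{n+1}]$, whose length is $O(1/n)$. Apply Taylor's formula to \eqref{eq:SA}. The remainders, and the conditional variances of the martingale terms, are at most $n^{-2+o(1)}$.
\end{proof}

\subsection{Monotonicity in the squared coordinates}

Put $s:=1-r$ and $\rho:=\sqrt{r^2-u^2}$. The multinomial formula gives
\begin{align}
\Pp_{u,r}(T_k=0)&=K_k(s,\rho):=\sum_j\frac{k!\,(\rho/2)^{2j}s^{k-2j}}{j!\,j!\,(k-2j)!}=\frac1\pi\int_0^\pi(s+\rho\cos\theta)^k\dd\theta,\label{eq:K}\\
\Pp_{u,r}(T_{m-1}=\pm1)&=\frac{r\pm u}2\,Q,\qquad Q:=\sum_j\frac{(m-1)!\,(\rho/2)^{2j}s^{m-2-2j}}{j!\,(j+1)!\,(m-2-2j)!}.\notag
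\end{align}
Both $K_k$ and $Q$ are polynomials in $(s,\rho^2)$ with nonnegative coefficients. If $m$ is even and $\rho>0$, then $Q>0$. Differentiating the law of one summand at a time gives, for any $\varphi:\mathbb Z\to\R$,
\begin{equation}\label{eq:diff}
\begin{aligned}
\partial_u\E\varphi(T_m)&=\tfrac m2\,\E\bigl[\varphi(T_{m-1}+1)-\varphi(T_{m-1}-1)\bigr],\\
\partial_r\E\varphi(T_m)&=\tfrac m2\,\E\bigl[\varphi(T_{m-1}+1)+\varphi(T_{m-1}-1)-2\varphi(T_{m-1})\bigr].
\end{aligned}
\end{equation}
In particular, with subscripts $u,r$ denoting partial derivatives,
\begin{equation}\label{eq:partials}
F_u=m\Bigl(K_{m-1}+\frac r2\,Q\Bigr),\qquad G_u=-F_r=\frac m2\,uQ.
\end{equation}
Thus $f\ge0$, and $G(u,r)\ge g(r)$.

\begin{lemma}\label{lem:g}
For even $m$, the function $g$ is strictly concave on $[0,1]$ and has a unique fixed point $r_m$ in $(0,1]$. Moreover $1/2<r_m<1$ and $b:=1-g'(r_m)>1/2$. For every $m$,
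\[
f(0,r_m)=a_m,\qquad f(0,r)\ge r_ma_m\quad\text{for }r\in[r_m,1].
\]
\end{lemma}

\begin{proof}
By \eqref{eq:K}, $1-g(r)=\pi^{-1}\int_0^\pi(1-r(1-\cos\theta))^m\dd\theta$, which is strictly convex for even $m$. Since $g(0)=0$, $g'(0)=m>1$ and $g(1)<1$, there is exactly one fixed point in $(0,1]$, and it is not $1$. Let $\beta_k:=\pi^{-1}\int_0^\pi\cos^{2k}(\theta/2)\dd\theta=4^{-k}\binom{2k}k$. Then
\[
g(1/2)=1-\beta_m>\tfrac12,\qquad g'(1/2)=2m(\beta_{m-1}-\beta_m)=\beta_{m-1}\le\tfrac12.
\]
Hence $r_m>1/2$, and $g'(r_m)<1/2$ by strict concavity.

For any $m$, exchangeability of the summands and \eqref{eq:diff} give
\[
\E_{0,r}|T_m|=\E_{0,r}[T_m\sgn T_m]=\frac{mr}2\,\E_{0,r}\bigl[\sgn(T_{m-1}+1)-\sgn(T_{m-1}-1)\bigr]=rf(0,r).
\]
As $\Pp_{0,r_m}(T_m\ne0)=r_m$, we get $f(0,r_m)=a_m$. By \eqref{eq:diff}, $\E_{0,r}|T_m|$ is nondecreasing in $r$. For $r\in[r_m,1]$ this gives $f(0,r)\ge rf(0,r)\ge r_ma_m$.
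\end{proof}

For odd $m$ we set $b:=1$, and we note that \eqref{eq:partials} reduces to
\begin{equation}\label{eq:odd}
F_u(u,1)=a_m(1-u^2)^{(m-1)/2}.
\end{equation}
The next lemma is the key to the global analysis. Let $D:=\{(u,r):0\le u<r\le1\}$.

\begin{lemma}\label{lem:monotone}
Let $m$ be even. On $D$, the function $f$ is nonincreasing in $u$ and strictly decreasing in $r$, the function $e$ is strictly increasing in $u$, and $\partial_re<0$. For $(u,r),(u',r')\in D$,
\begin{equation}\label{eq:monotone}
(u^2-u'^2)\bigl(f(u,r)-f(u',r')\bigr)+(r^2-r'^2)\bigl(e(u,r)-e(u',r')\bigr)\le0,
\end{equation}
with strict inequality if $r\ne r'$. For odd $m$, \eqref{eq:monotone} holds when $r=r'=1$, with strict inequality if $u\ne u'$.
\end{lemma}

\begin{proof}
We have $f(u,r)=\int_0^1F_u(tu,r)\dd t$. For odd $m$, the claim follows from \eqref{eq:odd}. Let $m$ be even, and regard $f$ and $e$ as smooth functions of $(v,q):=(u^2,r^2)$ on the convex set $\{0\le v<q\le1\}$. Since $\rho^2=q-v$, \eqref{eq:partials} yields
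\begin{equation}\label{eq:jac}
\partial_vf\le0,\qquad \partial_ve=-\partial_qf=\frac{mQ}{4r}>0.
\end{equation}

We next show that $\partial_re<0$, that is, $G_r<G/r$. Let
\[
J(s,\rho):=(s+\rho)^m-K_m(s,\rho)=(s+\rho)^mg(t),\qquad t:=\frac\rho{s+\rho}\in(0,1],
\]
where the second expression follows from the homogeneity of $K_m$. Expanding the integral in \eqref{eq:K} shows that $J(s,\rho)/\rho$ is a polynomial with nonnegative coefficients. Now $G=1-K_m(s,\rho)$, $\partial_\rho K_m\ge0$ and $\rho\le r$, so
\[
G_r=\partial_sK_m-\frac r\rho\,\partial_\rho K_m\le(\partial_s-\partial_\rho)K_m=(\partial_\rho-\partial_s)J=(s+\rho)^{m-1}g'(t).
\]
Strict concavity gives $g'(t)<g(t)/t$. Therefore
\[
G_r<\frac{J(s,\rho)}\rho\le\frac{J(s,r)}r=\frac{g(r)}r\le\frac Gr .
\]

Finally, integrate along the segment from $(v',q')$ to $(v,q)$. The mixed terms cancel by \eqref{eq:jac}. The left-hand side of \eqref{eq:monotone} is thus the average over this segment of $(v-v')^2\partial_vf+(q-q')^2\partial_qe$, which is nonpositive, and negative if $q\ne q'$.
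\end{proof}

\begin{lemma}\label{lem:equil}
If $\alpha>1$, then \eqref{eq:equil} has exactly one solution, with $r=1$ imposed for odd $m$.
\end{lemma}

\begin{proof}
Let $m$ be even and $0\le u<1$. As $r\downarrow u$, the function $e(u,r)$ tends to $(1-(1-u)^m)/u>1$, read as $m$ when $u=0$. Also $e(u,1)<1$. By Lemma~\ref{lem:monotone}, the equation $e(u,r)=1$ has a unique solution $\hat r(u)\in(u,1)$, and $\hat r$ is continuous and strictly increasing with $\hat r(0)=r_m$. For odd $m$ put $\hat r\equiv1$.

In both cases $u\mapsto\mu f(u,\hat r(u))$ is continuous and strictly decreasing. It equals $\alpha>1$ at $u=0$, and $F(\mu,\hat r(\mu))<1$ at $u=\mu$. So it equals $1$ at exactly one point $\bar u$. Every solution of \eqref{eq:equil} must have $\mu x=\bar u$ and $r=\hat r(\bar u)$. This pair is indeed a solution, since $x=F(\bar u,r)\le G(\bar u,r)=r$.
\end{proof}

\section{An escape criterion and the law of large numbers}\label{sec:lln}

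\subsection{Escape from the diffusive scale}

The following criterion does not use the particular form of the model.

\begin{proposition}\label{prop:escape}
Let $S_n=X_1+\dots+X_n$ be an adapted process with $|X_n|\le1$. Assume that $\E(X_{n+1}\mid\F_n)=\alpha_nS_n/n$ for $n\ge n_0$, where $(\alpha_n)$ is adapted and uniformly bounded. Put $G_n:=\E(X_{n+1}^2\mid\F_n)$ and fix $\delta\in(0,1/2)$. Consider the event that, for all large $n$,
\[
G_n\ge\delta,\qquad\text{and}\qquad \alpha_n\ge\tfrac12+\delta\ \text{ whenever }|S_n|\le\delta n.
\]
Almost surely on this event, $|S_n|\ge n^{1/2+\delta^2/16}$ for all large $n$.
\end{proposition}

\begin{proof}
Let $\zeta_n:=S_n\sqrt{\delta/(2n)}$, $\varphi(y):=(1+y^2)^{-1/2}$ and $W_n:=\varphi(\zeta_n)$. Since $|\zeta_n|\le\sqrt n$,
\[
\Delta\zeta_n=\sqrt{\frac\delta{2n}}\,X_{n+1}-\frac{\zeta_n}{2n}+O(n^{-3/2})=O(n^{-1/2}),
\]
with deterministic constants. The functions $\varphi'$, $\varphi'''$ and $(1+y^2)\varphi''(y)$ are bounded, so Taylor's formula gives
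\[
\E(W_{n+1}\mid\F_n)=W_n+\frac1n\Bigl[\bigl(\alpha_n-\tfrac12\bigr)\zeta_n\varphi'(\zeta_n)+\frac\delta4\,G_n\varphi''(\zeta_n)\Bigr]+O(n^{-3/2}).
\]
With $t:=y^2/(1+y^2)$ we have
\[
y\varphi'(y)=-t\varphi(y),\qquad \varphi''(y)=(1-t)(3t-1)\varphi(y)\le(4t-1)\varphi(y).
\]
Let $n$ be large and work on the given event. If $|S_n|\le\delta n$, the bracket is at most
\[
\Bigl(-\delta t+\delta tG_n-\frac\delta4G_n\Bigr)W_n\le-\frac{\delta^2}4W_n .
\]
If $|S_n|>\delta n$, both $W_n$ and the bracket are $O(n^{-1/2})$. In either case
\[
\E(W_{n+1}\mid\F_n)\le\Bigl(1-\frac{\delta^2}{4n}\Bigr)W_n+O(n^{-3/2}).
\]
Lemma~\ref{lem:rate} gives $W_n=O(n^{-\delta^2/8})$, which implies the claim.
\end{proof}

\begin{remark}
Consider a walk with steps $\pm1$ and $\Pp(X_{n+1}=1\mid\F_n)=h((1+x_n)/2)$, where $h(1/2)=1/2$ and $h'(1/2)>1/2$. Proposition~\ref{prop:escape} shows that it is transient. This is the conjecture stated in \cite[Section~2.4]{MRS1} for generalized ERWs.
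\end{remark}

\subsection{Proof of the law of large numbers}

\begin{proof}[Proof of Theorem~\ref{thm:lln}]
\emph{Step 1.} We show that
\begin{equation}\label{eq:liminf}
\liminf_{n\to\infty}r_n\ge r_m\quad\as
\end{equation}
Only even $m$ needs an argument. If $r_n<r'<r_m$, then $e_n\ge g(r_n)/r_n\ge g(r')/r'>1$ by concavity. Lemma~\ref{lem:chain}(i) and Lemma~\ref{lem:barrier}, applied to $\log r_n$, give $\liminf r_n\ge r'$. This proves \eqref{eq:liminf}. Since $G_n\ge g(r_n)$ and $g>0$ on $(0,1]$, the lower limit of $G_n$ is at least a positive deterministic constant.

\smallskip
\emph{Step 2.} Suppose that $\mu\le0$. Then $\alpha_n\le0$, and $\Delta(x_n^2)\simeq2x_n^2(\alpha_n-1)/n$. Lemma~\ref{lem:barrier}, applied to $-x_n^2$, gives $x_n\to0$. For even $m$ it follows that $e_n=g(r_n)/r_n+o(1)$. Since $g(r)/r\le g(r')/r'<1$ for $r>r'>r_m$, the same lemma applied to $-\log r_n$ gives $\limsup r_n\le r_m$. This settles the case $\mu\le0$. From now on $\mu>0$.

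\smallskip
\emph{Step 3.} Suppose that $\alpha>1$. By Lemma~\ref{lem:g}, $\mu f(0,r)\ge\alpha r_m>1/2$ for all $r\in[r_m,1]$. By uniform continuity of $f$ and Step~1, the event in Proposition~\ref{prop:escape} has probability one for some $\delta>0$. Hence Lemma~\ref{lem:chain}(ii) applies.

\smallskip
\emph{Step 4.} Let $(\bar x,\bar r)$ be as in the theorem. Put $v_n:=\mu^2x_n^2$, $q_n:=r_n^2$, $\bar v:=\mu^2\bar x^2$ and $\bar q:=\bar r^2$, and define
\[
V_n:=\frac1\mu\,(v_n-\bar v\log v_n)+q_n-\bar q\log q_n .
\]
The term $\bar v\log v_n$ is omitted when $\alpha\le1$. When $\alpha>1$ it is finite for large $n$, by Step~3. The sequence $V_n$ is bounded below. With $f_n:=\alpha_n/\mu$, Lemma~\ref{lem:chain} gives
\[
\Delta V_n\simeq-\frac{2\Gamma(z_n)}n,\qquad \Gamma(z_n):=-(v_n-\bar v)\Bigl(f_n-\frac1\mu\Bigr)-(q_n-\bar q)(e_n-1).
\]
Let $\bar f:=f(\mu\bar x,\bar r)$, and note that $e(\mu\bar x,\bar r)=1$. Then
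\[
\Gamma(z_n)=-\bigl[(v_n-\bar v)(f_n-\bar f)+(q_n-\bar q)(e_n-1)\bigr]+(v_n-\bar v)\Bigl(\frac1\mu-\bar f\Bigr).
\]
The last term is zero if $\alpha>1$, and equals $v_n(1-\alpha)/\mu\ge0$ if $\alpha\le1$. The bracket is the left-hand side of \eqref{eq:monotone} for the points $(\mu|x_n|,r_n)$ and $(\mu\bar x,\bar r)$, which belong to $D$ because $\mu<1$. So $\Gamma(z_n)\ge0$, and consequently
\[
V_n\ \text{converges}\qquad\text{and}\qquad\sum_n\frac{\Gamma(z_n)}n<\infty\qquad\as
\]

\smallskip
\emph{Step 5.} By \eqref{eq:liminf}, $z_n$ eventually stays in the compact set $\{|x|\le r,\ r_m/2\le r\le1\}$, where $\Gamma$ is Lipschitz. Hence $\Delta\Gamma(z_n)=O(1/n)$, and Lemma~\ref{lem:slow} gives $\Gamma(z_n)\to0$. We now apply the strict inequalities of Lemma~\ref{lem:monotone} at the limit points of $(z_n)$. For odd $m$ they give $v_n\to\bar v$, and the proof is complete.

For even $m$ they give $r_n\to\bar r$, so $v_n-\bar v\log v_n$ converges. The limit points of $(v_n)$ form an interval, because $\Delta v_n\to0$, and $v-\bar v\log v$ is not constant on any nontrivial interval. Hence $v_n$ has a limit $v_\infty\le\mu^2\bar q$, and $e_n\to e(\sqrt{v_\infty},\bar r)$. Since $\log r_n$ converges, Lemma~\ref{lem:chain}(i) forces this limit to be $1$. As $e$ is strictly increasing in $u$, we conclude that $v_\infty=\bar v$.
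\end{proof}

\section{Recurrence, transience, and the rate of escape}\label{sec:rec}

The endpoint $p=\pr$ requires a rate in Theorem~\ref{thm:lln}.

\begin{lemma}\label{lem:poly}
If $\alpha<1$, there is $\delta>0$ such that $|x_n|$, $|\alpha_n-\alpha|$ and $|G_n-r_m|$ are almost surely $O(n^{-\delta})$.
\end{lemma}

\begin{proof}
Let $y_n:=r_n-r_m$ and $W_n:=x_n^2+y_n^2$, so that $W_n\to0$. Since $G$ is even in $u$,
\[
(x_n,y_n)\cdot H(z_n)=-(1-\alpha)x_n^2-by_n^2+O(W_n^{3/2}).
\]
This also holds for odd $m$, where $y_n=0$. With $\theta:=\min\{1-\alpha,1/2\}$, \eqref{eq:SA} gives $\E(W_{n+1}\mid\F_n)\le(1-\theta/n)W_n+O(n^{-2})$ for large $n$. By Lemma~\ref{lem:rate}, $W_n=O(n^{-\theta/2})$. The claim follows because $f$ and $G$ are polynomials.
\end{proof}

\subsection{The recurrent regime}

\begin{proposition}\label{prop:rec}
If $\alpha\le1/2$, the walk is recurrent.
\end{proposition}

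\begin{proof}
\emph{Case $\alpha\le0$.} Fix $k\ge n_0$ and let $\tau:=\inf\{n\ge k:S_n=0\}$. For $k\le n<\tau$ we have $\E(\Delta|S_n|\mid\F_n)=\alpha_n|x_n|\le0$. So $(|S_{n\wedge\tau}|)_{n\ge k}$ is a nonnegative integer-valued supermartingale, and is eventually constant. Since $A_n\to\infty$, this forces $\tau<\infty$ almost surely.

\smallskip
\emph{Case $0<\alpha\le1/2$.} Let $\gamma_n:=\prod_{k=n_0}^{n-1}(1+\alpha_k/k)\ge1$, a predictable sequence. Then $S_n/\gamma_n$ is a martingale with increments $(X_{n+1}-\alpha_nx_n)/\gamma_{n+1}$, which are bounded by $2$. By Lemma~\ref{lem:poly}, $\gamma_n/n^\alpha$ has a finite positive limit. The conditional variances $(G_n-\alpha_n^2x_n^2)/\gamma_{n+1}^2$ are therefore of order $n^{-2\alpha}$, and their sum diverges. Hence $S_n$ changes sign infinitely often. Its steps lie in $\{-1,0,1\}$, so it visits $0$ infinitely often.
\end{proof}

\subsection{The transient regime}

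\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:rec} covers $\alpha\le1/2$. If $1/2<\alpha\le1$, Theorem~\ref{thm:lln} gives $\alpha_n\to\alpha$ and $G_n\to r_m$. By Proposition~\ref{prop:escape}, there is $\varepsilon>0$ such that almost surely
\begin{equation}\label{eq:lower}
|S_n|\ge n^{1/2+\varepsilon}\quad\text{for all large }n.
\end{equation}
If $\alpha>1$, then $|S_n|/n\to\bar x>0$ by Theorem~\ref{thm:lln}.
\end{proof}

\begin{proposition}\label{prop:L}
If $1/2<\alpha<1$, then $S_n/n^\alpha$ converges almost surely to a finite nonzero limit $L$.
\end{proposition}

\begin{proof}
By \eqref{eq:lower}, Lemma~\ref{lem:chain}(ii) and Lemma~\ref{lem:poly}, we have $\Delta\log|x_n|\simeq(\alpha-1)/n$. So $\log(|S_n|/n^\alpha)$ converges, and the sign of $S_n$ is eventually constant.
\end{proof}

\section{Asymptotics at the threshold \texorpdfstring{$p=\pb$}{p = p\_bal}}\label{sec:critical}

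We first construct a curve along which $z_n$ approaches $(0,r_m)$. The lemma is stated so that it also serves in Section~\ref{sec:density}.

\begin{lemma}\label{lem:curve}
Let $1/2<\alpha\le1$, and let $k\ge0$ be an integer with $2k(1-\alpha)\le1/2$. There are polynomials $P$, $B$ and $R$, with $P(0)=0$ and $B(0,r_m)=b>1/2$, such that $w(x,r):=r-r_m-P(x^2)$ satisfies
\begin{equation}\label{eq:w}
\nabla w\cdot H=-B(x,r)\,w+x^{2k+2}R(x).
\end{equation}
For odd $m$ this identity is asserted only on the line $r=1$. If $k\ge1$, the even polynomial $\hat\alpha(x):=\mu f(\mu x,r_m+P(x^2))$ satisfies $\hat\alpha(x)=\alpha-cx^2+O(x^4)$, where
\begin{equation}\label{eq:c}
c=\mu^3\left(\frac{G_{uu}(0,r_m)^2}{2(b-2+2\alpha)}-\frac{F_{uuu}(0,r_m)}6\right)>0.
\end{equation}
\end{lemma}

\begin{proof}
For odd $m$ take $P=R=0$ and $B=1$. Since $G_{uu}(0,1)=0$, \eqref{eq:odd} gives \eqref{eq:c} with $c=\mu^3a_m(m-1)/6$.

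Let $m$ be even and $P(\xi)=\sum_{j=1}^k\lambda_j\xi^j$. Then
\[
\nabla w\cdot H=G(\mu x,r)-r-2x^2P'(x^2)\bigl(\mu f(\mu x,r)-1\bigr).
\]
Substitute $r=r_m+P(x^2)$. The result is a polynomial in $x^2$ without constant term. For $1\le j\le k$, its coefficient of $x^{2j}$ is $-(b-2j(1-\alpha))\lambda_j$ plus a polynomial in $\lambda_1,\dots,\lambda_{j-1}$. Since $b>1/2\ge2j(1-\alpha)$, we can choose $\lambda_1,\dots,\lambda_k$ in turn so that these coefficients vanish. Dividing $\nabla w\cdot H$ by $w$, as polynomials in $r$, now gives \eqref{eq:w}, with $B(0,r_m)=1-g'(r_m)$.

For $k\ge1$ we find $\lambda_1=\mu^2G_{uu}(0,r_m)/(2(b-2+2\alpha))$. By \eqref{eq:partials}, $\partial_rf(0,r_m)=-G_{uu}(0,r_m)<0$ and $F_{uuu}(0,r_m)\le0$. Expanding $\hat\alpha$ gives \eqref{eq:c}.
\end{proof}

Write $w_n:=w(z_n)$. By the definition of $\hat\alpha$,
\begin{equation}\label{eq:alphahat}
\alpha_n=\hat\alpha(x_n)+O(|w_n|).
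\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:critical}]
Here $\alpha=1$. Apply Lemma~\ref{lem:curve} with $k=2$, and define $c_m=c$ and $d_m=d$ by
\[
\hat\alpha(x)=1-cx^2-dx^4+O(x^6).
\]

\emph{Step 1.} By \eqref{eq:lower}, Lemma~\ref{lem:chain}(ii) applies. As $\alpha_n\to1$, it gives $\log|x_n|=o(\log n)$. We may therefore apply Lemma~\ref{lem:chain}(iii) to $\omega_n:=w_n/x_n^6$. By \eqref{eq:w},
\[
\Delta\omega_n\simeq\frac1n\Bigl[-\bigl(B(z_n)+6(\alpha_n-1)\bigr)\omega_n+R(x_n)\Bigr].
\]
The bracket is at most $n^{o(1)}$ in absolute value. The coefficient of $\omega_n$ in it tends to $-b<0$, and $R(x_n)$ is bounded. Lemma~\ref{lem:barrier}, applied to $\omega_n$ and to $-\omega_n$, shows that $\omega_n$ is bounded. By \eqref{eq:alphahat},
\[
\alpha_n=1-cx_n^2-dx_n^4+O(x_n^6).
\]

\emph{Step 2.} Parts (iii) and (ii) of Lemma~\ref{lem:chain} now give
\[
\Delta(x_n^{-2})\simeq\frac{2c+2dx_n^2+O(x_n^4)}n,\qquad
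\Delta\log x_n^2\simeq\frac{-2cx_n^2+O(x_n^4)}n .
\]
Since $x_n\to0$, the first relation implies $x_n^{-2}\sim2c\log n$. In particular $\sum_nx_n^4/n<\infty$. Combining the two relations, we see that $x_n^{-2}+(d/c)\log x_n^2-2c\log n$ converges almost surely. Finally, $\log x_n^2=-\log\log n-\log(2c)+o(1)$, which completes the proof.
\end{proof}

\begin{remark}
For $m=2$ we have $F=u(2-r)$ and $G=2r-\frac32r^2+\frac12u^2$. At $p=7/8$ this gives $P(\xi)=9\xi/32$ and $\hat\alpha(x)=1-27x^2/128$. For odd $m$, \eqref{eq:odd} gives
\[
c_m=\frac{m-1}{6a_m^2},\qquad d_m=-\frac{(m-1)(m-3)}{40a_m^4}.
\]
\end{remark}

\section{Density and fluctuations in the superdiffusive regime}\label{sec:density}

\begin{proof}[Proof of Theorem~\ref{thm:super}]
Let $k\ge0$ be the largest integer with $2k(1-\alpha)\le1/2$, and take $w$ and $\hat\alpha$ from Lemma~\ref{lem:curve}. Below, $\delta$ denotes a positive constant that may decrease from line to line. By Proposition~\ref{prop:L} and the maximality of $k$,
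\begin{equation}\label{eq:xsmall}
x_n=O(n^{\alpha-1}),\qquad x_n^{2k+2}=O(n^{-1/2-\delta})\qquad\as
\end{equation}

\emph{Step 1.} Taylor's formula, \eqref{eq:SA} and \eqref{eq:w} give
\[
\E(w_{n+1}^2\mid\F_n)=w_n^2+\frac2n\bigl(-B(z_n)w_n^2+w_nx_n^{2k+2}R(x_n)\bigr)+O(n^{-2}).
\]
We have $2B(z_n)\to2b>1$. For any $\eta>0$, \eqref{eq:xsmall} gives $2|w_nx_n^{2k+2}R(x_n)|\le\eta w_n^2+O(1/n)$. Hence $\E(w_{n+1}^2\mid\F_n)\le(1-1/n)w_n^2+O(n^{-2})$ for large $n$. By Lemma~\ref{lem:rate},
\begin{equation}\label{eq:wsmall}
w_n=O(n^{-1/2+\varepsilon})\quad\as\quad\text{for every }\varepsilon>0.
\end{equation}

\emph{Step 2.} We linearize the motion along the curve. Choose $\chi(x)=x+\sum_{j=1}^k\chi_jx^{2j+1}$ so that
\begin{equation}\label{eq:chi}
\chi'(x)\,x\,(\hat\alpha(x)-1)+(1-\alpha)\chi(x)=O(x^{2k+3}).
\end{equation}
This is possible because the coefficient of $x^{2j+1}$ on the left is $-2j(1-\alpha)\chi_j$ plus a function of $\chi_1,\dots,\chi_{j-1}$. For $k\ge1$ we get $\chi_1=-c/(2(1-\alpha))$.

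Let $Z_n:=n^{1-\alpha}\chi(x_n)$, so that $Z_n\to L$ almost surely. By \eqref{eq:SA} and Taylor's formula,
\[
\Delta Z_n=n^{-\alpha}\bigl[\chi'(x_n)(X_{n+1}-\alpha_nx_n)+\ell_n\bigr]+O(n^{-1-\alpha}),
\]
with a deterministic constant in the remainder, where
\[
\ell_n:=\chi'(x_n)x_n(\alpha_n-1)+(1-\alpha)\chi(x_n).
\]
By \eqref{eq:alphahat} and \eqref{eq:xsmall}--\eqref{eq:chi},
\[
\ell_n=O\bigl(|x_nw_n|+|x_n|^{2k+3}\bigr)=O(n^{-1/2-\delta}).
\]
Together with Lemma~\ref{lem:poly}, this gives, almost surely,
\begin{gather*}
\E(\Delta Z_n\mid\F_n)=O(n^{-\alpha-1/2-\delta}),\qquad
\E\bigl((\Delta Z_n)^2\mid\F_n\bigr)=n^{-2\alpha}\bigl(r_m+O(n^{-\delta})\bigr),\\
\E\bigl(|\Delta Z_n|^3\mid\F_n\bigr)=O(n^{-3\alpha}).
\end{gather*}

\emph{Step 3.} Put $\varsigma_n:=\varsigma n^{1/2-\alpha}$. Then $\varsigma_n^2-\varsigma_{n+1}^2=r_mn^{-2\alpha}(1+O(1/n))$. By Step~2, the errors $\varepsilon_n$ in Lemma~\ref{lem:TV} are $O(n^{-1-\delta})$. Hence
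\begin{equation}\label{eq:TV}
d_{\mathrm{TV}}\bigl((Z_n,L),\,(Z_n,Z_n+\varsigma_nN)\bigr)\longrightarrow0,
\end{equation}
where $N$ is standard normal and independent of the walk. If $E\subset\R$ is a Borel set of Lebesgue measure zero, then $\Pp(Z_n+\varsigma_nN\in E)=0$ for every $n$. So $\Pp(L\in E)=0$. With Proposition~\ref{prop:L}, this proves (i).

\smallskip
\emph{Step 4.} Let $N_n:=(Z_n-L)/\varsigma_n$. By \eqref{eq:TV} and $Z_n\to L$, we have $(L,N_n)\xrightarrow{d}(L,N)$. By definition,
\[
\chi(x_n)=Ln^{\alpha-1}+\frac{\varsigma N_n}{\sqrt n}.
\]
Let $\Psi$ be the Taylor polynomial of order $2k+1$ of the local inverse of $\chi$ at $0$. It is odd, $\Psi'(0)=1$, and $\Psi(\chi(x))=x+O(x^{2k+3})$. Both $\chi(x_n)$ and $Ln^{\alpha-1}$ tend to $0$. The mean value theorem and \eqref{eq:xsmall} therefore give
\[
x_n=\Psi(Ln^{\alpha-1})+(1+o(1))\frac{\varsigma N_n}{\sqrt n}+o(n^{-1/2})\quad\as,
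\]
which proves (ii).

If $k=0$, then $\alpha<3/4$ and $\Psi(t)=t$. If $k\ge1$, then $\Psi(t)=t+\kappa t^3+O(t^5)$ with $\kappa:=c/(2(1-\alpha))>0$, so that
\[
n\Psi(Ln^{\alpha-1})=Ln^\alpha+\bigl(\kappa L^3+o(1)\bigr)n^{3\alpha-2}.
\]
Part (iii) follows from (ii) by comparing $3\alpha-2$ with $1/2$.
\end{proof}

\section{Conclusion}

For every number of channels, the exponent $\alpha=(2p-1)a_m$ separates four regimes: recurrence for $\alpha\le1/2$, escape at the scale $n^\alpha$ for $1/2<\alpha<1$, escape at the scale $n/\sqrt{\log n}$ for $\alpha=1$, and ballistic motion for $\alpha>1$. The thresholds $11/16$ and $7/8$ of the two-channel walk are the case $a_2=4/3$.

We have not shown that $\Theta$ has a density, nor that the density of $L$ is smooth or positive. We also do not treat fluctuations in the ballistic regime for general $m$, or analogues of the model in higher dimensions.

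\appendix

\section{Auxiliary convergence lemmas}\label{app:A}

\begin{lemma}\label{lem:barrier}
Let $(u_n)$ and $(h_n)$ be real sequences with $\Delta u_n\simeq h_n/n$ and $h_n/n\to0$. Suppose that there are $u_*\in\R$ and $\eta>0$ such that $h_n\ge\eta$ for all large $n$ with $u_n<u_*$. Then $\liminf u_n\ge u_*$.
\end{lemma}

\begin{proof}
Since $\sum1/n=\infty$, we have $u_n\ge u_*$ infinitely often. For large $n$ with $u_n<u_*$, let $j<n$ be the last index with $u_j\ge u_*$. Then $j\to\infty$ as $n\to\infty$, and $h_i>0$ for $j<i<n$. Hence
\[
u_n\ge u_*+\frac{h_j}j+\sum_{i=j}^{n-1}\Bigl(\Delta u_i-\frac{h_i}i\Bigr)=u_*+o(1).\qedhere
\]
\end{proof}

The next statement is \cite[Lemma~A.1]{Ngoc}; we include the short argument.

\begin{lemma}\label{lem:slow}
If $u_n\ge0$, $\Delta u_n=O(1/n)$ and $\sum_nu_n/n<\infty$, then $u_n\to0$.
\end{lemma}

\begin{proof}
Given $\varepsilon>0$, there is $\Lambda>1$ such that $u_n\ge\varepsilon$ implies $u_j\ge\varepsilon/2$ for $n\le j\le\Lambda n$. In that case $\sum_{j\ge n}u_j/j\ge(\varepsilon/2)\log\Lambda$, which fails for large $n$.
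\end{proof}

We use the Robbins--Siegmund theorem~\cite{RS} in the following form. If $U_n,B_n\ge0$ are adapted and $\E(U_{n+1}\mid\F_n)\le U_n+B_n$, then $U_n$ has a finite limit almost surely on $\{\sum_nB_n<\infty\}$.

\begin{lemma}\label{lem:rate}
Let $W_n\ge0$ be adapted and integrable, and let $0<\theta'<\theta$. Almost surely on the event that
\[
\E(W_{n+1}\mid\F_n)\le\Bigl(1-\frac\theta n\Bigr)W_n+O(n^{-1-\theta})\quad\text{for all large }n,
\]
we have $W_n=O(n^{-\theta'})$.
\end{lemma}

\begin{proof}
Take $U_n:=n^{\theta'}W_n$ and $B_n:=(\E(U_{n+1}\mid\F_n)-U_n)^+$. For large $n$ we have $(1+1/n)^{\theta'}(1-\theta/n)\le1$. So $B_n=O(n^{-1-\theta+\theta'})$ on the given event, and $U_n$ converges there.
\end{proof}

\section{Gaussian approximation in total variation}

\begin{lemma}\label{lem:TV}
Let $(Z_n)$ be adapted, with each $Z_n$ bounded, and suppose that $Z_n\to Z\in\R$ almost surely. Let $\varsigma_n>0$ be deterministic and decrease to $0$. Put $t_n:=(\varsigma_n^2-\varsigma_{n+1}^2)^{1/2}$ and
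\[
\varepsilon_n:=\frac{|\E(\Delta Z_n\mid\F_n)|}{\varsigma_{n+1}}
+\frac{|\E((\Delta Z_n)^2\mid\F_n)-t_n^2|}{\varsigma_{n+1}^2}
+\frac{\E(|\Delta Z_n|^3\mid\F_n)+t_n^3}{\varsigma_{n+1}^3}.
\]
If $\sum_n\varepsilon_n<\infty$ almost surely, then the total variation distance between the laws of $(Z_n,Z)$ and $(Z_n,Z_n+\varsigma_nN)$ tends to $0$. Here $N$ is standard normal and independent of the process.
\end{lemma}

\begin{proof}
Fix $n$ and a continuous function $\varphi:\R^2\to[0,1]$. Let $\nu$ be the standard normal law, and for $j\ge n$ define
\[
\varphi_j(z):=\int\varphi(Z_n,z+\varsigma_jy)\,\nu(\mathrm dy).
\]
These random functions are $\F_n$-measurable. Differentiating the Gaussian kernel gives $|\varphi_j^{(i)}|\le C\varsigma_j^{-i}$ for $i\le3$. Here and below, $C$ denotes an absolute constant. Moreover $\varphi_j(z)=\int\varphi_{j+1}(z+t_jy)\,\nu(\mathrm dy)$. Expand $\varphi_{j+1}$ around $Z_j$ to second order, both in this integral and in $\varphi_{j+1}(Z_{j+1})$. This yields
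\[
\bigl|\E(\varphi_{j+1}(Z_{j+1})\mid\F_j)-\varphi_j(Z_j)\bigr|\le C\varepsilon_j .
\]
For $\eta>0$, let $\tau:=\inf\{j\ge n:\varepsilon_n+\dots+\varepsilon_j>\eta\}$, which is a stopping time. Summing the last bound over $j<\tau$ gives
\[
\bigl|\E\varphi_{l\wedge\tau}(Z_{l\wedge\tau})-\E\varphi_n(Z_n)\bigr|\le C\eta,\qquad l\ge n.
\]
On $\{\tau=\infty\}$ we have $\varphi_l(Z_l)\to\varphi(Z_n,Z)$ as $l\to\infty$. By bounded convergence,
\[
\bigl|\E\varphi(Z_n,Z)-\E\varphi(Z_n,Z_n+\varsigma_nN)\bigr|\le C\eta+\Pp\Bigl(\sum_{j\ge n}\varepsilon_j>\eta\Bigr).
\]
The supremum of the left-hand side over $\varphi$ is the total variation distance, and the right-hand side does not depend on $\varphi$. Let $n\to\infty$ and then $\eta\to0$.
\end{proof}

\end{document}
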